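# Coupled Minimal Models with Disorder: Locking and Decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number of two-dimensional Potts models coupled by their energy densities, with weak bond disorder and no symmetry among the couplings. At one loop we prove that a positive definite disorder covariance always prevents a runaway flow. For attractive couplings the flow also makes the disorder perfectly correlated between the models. Beyond one loop, all these systems then follow a single trajectory. For $M$ $q_1$-state and $N$ $q_2$-state models we find its end point, which is governed by the ratio $r$ of the two Harris exponents. For $(9-\sqrt{17})/8<r<(9+\sqrt{17})/8$ the two families do not decouple. They reach a new random fixed point, stable against every change of the couplings and of the covariance. Outside this window they decouple. The window does not depend on $M$ and $N$, and for small $q_i-2>0$ the conclusion holds at every loop order.

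PACS numbers: 05.70.Jk; 64.60.Fr; 75.10.Hk

## 1. Introduction

Weak bond disorder is relevant for the two-dimensional $q$-state Potts model with $q>2$ [1]. It leads to a random fixed point which can be computed in powers of $q-2$ [2]. Disorder also rounds first order transitions in two dimensions [3]. Both effects can be followed perturbatively when several models are coupled by their energy densities.

Cardy [4] integrated the one-loop flow of $N$ Ising models with a common coupling and a common disorder. He found that the runaway trajectories turn back. Pujol [5] treated $N$ identical Potts models at two loops and found a random fixed point with a small residual coupling. Simon [6,7] derived the two-loop equations for $M$ $q_1$-state and $N$ $q_2$-state models. From the fixed points and from numerical flows for $q_i\in\{2,3,4\}$, he concluded that disorder decouples different models. He also noted a runaway flow of two identical models, in apparent conflict with the Imry–Wortis argument.

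Later work includes asymmetric couplings [8], transfer matrices [9], the bootstrap [10] and scattering theory [11] for the pure systems, and scattering theory for the disordered $N$-colour Ising system [12]. To our knowledge, decoupling has remained the only predicted infrared behaviour of different Potts models under weak disorder, and the disordered flow has not been controlled for general couplings.

In this article we follow the flow in the space of all couplings. We find that different models decouple only when their Harris exponents are far enough apart. Otherwise they lock at a new fixed point, which reduces to Pujol's when $q_1=q_2$. The unequal integer pairs examined in [6,7] all lie outside the locking window.

Section 2 contains the model and the one-loop flow. In section 3 we include the higher loops and study the fixed points. Section 4 discusses the scope of the results. The longer proofs are in the appendices.

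## 2. Coupled minimal models at one loop

### 2.1 The model

We take $L\ge2$ critical Potts models with energy operators $\mathcal E_a$ of dimension $1-y_a$. The Harris exponent of model $a$ is $2y_a$. For $\sqrt q=2\cos\frac{\pi}{m+1}$ one has $y=\frac{m-3}{2m}$, which is proportional to $q-2$ near the Ising point. The Hamiltonian is

$$
\mathcal H=\sum_a \mathcal H_a-\sum_{a\ne b}g_{ab}\int d^2z\,\mathcal E_a\mathcal E_b+\sum_a\int d^2z\,m_a(z)\,\mathcal E_a . \tag{2.1}
$$

The matrix $g$ is symmetric with zero diagonal. The masses are Gaussian white noises with covariance matrix $\Delta$, and their means are tuned to criticality. We normalise the couplings as in [7] and assume replica symmetry.

We call initial data $(g_0,\Delta_0)$ **attractive** if, after a change of sign of some of the $\mathcal E_a$:

- the entries of $g_0$ are non-negative, and the positive ones form a connected graph on the $L$ models;
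- $\Delta_0$ is positive semidefinite, and $f^T\Delta_0f>0$ for every vector $f$ with strictly positive entries.

We always use this choice of signs. The second condition holds for any positive definite $\Delta_0$, for instance for independent disorders. It also holds for the covariances with positive entries considered in [7]. If $\Delta_0$ is positive definite, two models with any $g_{12}\neq0$ are attractive, and so is any open stack with non-zero nearest-neighbour couplings.

### 2.2 Beta functions

For an interaction $\sum_{i\ne j}G_{ij}\mathcal E_i\mathcal E_j$, the two-loop beta function is

$$
\frac{dG_{ij}}{dl}=(y_i+y_j)G_{ij}+(G^2)_{ij}-\tfrac12G_{ij}\left[(G^2)_{ii}+(G^2)_{jj}\right]+G_{ij}^3 , \tag{2.2}
$$

where $l$ is the logarithm of the length scale. The integrals for unequal $y_i$ were computed in [7], and the matrix form is eq. (15) of [8].

With $n$ replicas, $G=(g-\mathrm{diag}\,\Delta)\otimes 1+\Delta\otimes J$, where $J$ is the $n\times n$ matrix of ones. Since $J^2=nJ$, the limit $n\to0$ gives

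$$
\frac{d\Delta_{ab}}{dl}=(B\Delta+\Delta B)_{ab}+\Delta_{ab}^3+E^\Delta_{ab}, \tag{2.3}
$$

$$
\frac{dg_{ab}}{dl}=(B^2)_{ab}+3\Delta_{ab}^2g_{ab}+3\Delta_{ab}g_{ab}^2+g_{ab}^3+E^g_{ab}\qquad(a\neq b), \tag{2.4}
$$

with

$$
B=g+\mathrm{diag}\left(y_a-\Delta_{aa}-\tfrac12s_a\right),\qquad s_a=(g^2)_{aa}+2(g\Delta)_{aa}-\Delta_{aa}^2 . \tag{2.5}
$$

The six couplings of [7] correspond to matrices which are constant on blocks.

The terms $E^\Delta$ and $E^g$ stand for the higher loops, truncated at any order. We use only the following properties:

- They are analytic and of degree at least four in $(g,\Delta,y)$.
- They respect the sign changes $\mathcal E_a\to-\mathcal E_a$.
- $E^g$ vanishes at $g=0$. Indeed, the replicas of each model can then be permuted independently, which forbids the coupling $g$.

### 2.3 Infrared behaviour

At one loop the equations reduce to

$$
\frac{d\Delta}{dl}=A\Delta+\Delta A,\qquad \frac{dg_{ab}}{dl}=(A^2)_{ab},\qquad A=g+\mathrm{diag}(y_a-\Delta_{aa}). \tag{2.6}
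$$

When all $y_a>0$, let $\phi$ be the unit vector proportional to $(\sqrt{y_a})_a$, and put $\Pi=1-\phi\phi^T$.

**Result 1.** *Let the $y_a$ be any real numbers. Suppose that $\Delta_0$ is positive definite and $g_0$ is arbitrary, or that the data are attractive. Then the solution of (2.6) is bounded for all $l\ge0$, and as $l\to\infty$*

$$
g\to0,\qquad \Delta_{aa}\to\max(y_a,0). \tag{2.7}
$$

*If the data are attractive and all $y_a>0$, then moreover*

$$
\Delta_{ab}\to\sqrt{y_ay_b},\qquad l\,A\to-\Pi . \tag{2.8}
$$

The proof is in appendix A.

Equation (2.7) extends Cardy's returning trajectories to arbitrary models and couplings. Equation (2.8) shows that the decay of $g$ does not mean decoupling. Before it disappears, the coupling makes the disorder perfectly correlated between the models. This correlation enters the two-loop term $3\Delta_{ab}^2g_{ab}$, which can stop the decay of $g$.

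The runaway noted in [7] has two identical models, identical disorder and $g<0$. After the sign change that makes $g$ positive, its covariance annihilates the vector $(1,1)$. The disorder therefore does not couple to the unstable combination of energies. An arbitrarily small independent component of the disorder removes this runaway of (2.6).

## 3. Coupled minimal models beyond one loop

### 3.1 The slow flow

From now on $y_a=\epsilon\eta_a$ with fixed $\eta_a>0$, and the initial couplings are $\epsilon(g_0,\Delta_0)$. By (2.8), the two-loop terms become important at $l\sim\epsilon^{-2}$. We therefore set

$$
t=\epsilon^2l,\qquad \Delta=\epsilon D,\qquad B=\epsilon^2W .
$$

A dot denotes $d/dt$. The formal limit $\epsilon\to0$ of (2.3)–(2.5) is the *slow flow*

$$
\dot D_{ab}=(WD+DW)_{ab}+D_{ab}^3,\qquad \dot W_{ab}=(W^2)_{ab}+3D_{ab}^2W_{ab}\qquad(a\ne b), \tag{3.1}
$$

in which the diagonal entries are fixed by

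$$
D_{aa}=\eta_a,\qquad 2(WD)_{aa}+\eta_a^3=0 . \tag{3.2}
$$

Appendix B justifies this limit in the following form.

**Result 2.** *The slow flow has a unique solution with $D_{ab}\to\sqrt{\eta_a\eta_b}$ and $tW\to-\Pi$ as $t\to0^+$. We call it the universal trajectory. It is the limit, as $t'\to0$, of the solutions started at time $t'$ from*

$$
D_{ab}=\sqrt{\eta_a\eta_b},\qquad W_{ab}=\phi_a\phi_b/t'\qquad(a\neq b). \tag{3.3}
$$

*For any attractive data, the solution of (2.3)–(2.4) converges to the universal trajectory as $\epsilon\to0$, uniformly on compact intervals of $t>0$ where that trajectory exists.*

*Suppose that the universal trajectory tends to a linearly stable fixed point of the slow flow. Then, for small $\epsilon$, the solution of (2.3)–(2.4) remains $O(\epsilon)$ for all $l$ and tends to a linearly stable fixed point. The coordinates $(D,W)$ of the two fixed points differ by $O(\epsilon)$.*

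Thus the initial couplings are forgotten, and only one trajectory has to be studied.

### 3.2 Study of the fixed point structure

#### 3.2.1 Case of two values of $q$

Take $M\geq1$ models with exponent $y_1$ and $N\geq1$ models with exponent $y_2$. We choose $\epsilon=\sqrt{y_1y_2}$ and define

$$
r=\frac{y_1}{y_2},\qquad \kappa=\frac12\Big(r+\frac1r\Big),\qquad H=M\eta_1+N\eta_2,\qquad \pi_1=\frac{M\eta_1}{H},\quad \pi_2=\frac{N\eta_2}{H}.
$$

Then $\eta_1^2=r$, $\eta_1\eta_2=1$ and $\pi_1+\pi_2=1$.

Consider the matrices with the following off-diagonal entries.

| pair $(a,b)$ | $D_{ab}$ | $W_{ab}$ |
|---|---|---|
| both in family 1 | $\eta_1$ | $h_1/M$ |
| both in family 2 | $\eta_2$ | $h_2/N$ |
| one in each family | $\rho$ | $u/H$ |

This set is invariant under the slow flow. Indeed, the flow respects permutations within a family. For $a,b$ in the same family we also have $(WD)_{ab}=(WD)_{aa}$, so that $\dot D_{ab}=0$ by (3.2). The set contains the points (3.3), and hence the universal trajectory.

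Let $k_i$ be the row sum of $W$ inside the diagonal block $i$. Equation (3.2) gives

$$
k_1=-\frac r2-\pi_2u\rho,\qquad k_2=-\frac1{2r}-\pi_1u\rho . \tag{3.4}
$$

The mixed entries of (3.1) read $\dot\rho=(k_1+k_2)\rho+u+\rho^3$ and $\dot u=(k_1+k_2+3\rho^2)u$. Therefore

$$
\dot\rho=\rho(\rho^2-\kappa)+u(1-\rho^2),\qquad \dot u=u(3\rho^2-\kappa-u\rho). \tag{3.5}
$$

The numbers $M$ and $N$ have dropped out. If family $i$ has at least two members, its internal coupling obeys

$$
\dot h_i=h_i\,(2k_i+3\eta_i^2-h_i)+\pi_1\pi_2u^2 . \tag{3.6}
$$

In the variables $x=\rho^2$ and $v=u/\rho$, the system (3.5) becomes

$$
\dot x=2x\,[\,x-\kappa+v(1-x)\,],\qquad \dot v=v\,(2x-v). \tag{3.7}
$$

The origin is the decoupled point. A fixed point with $v>0$ has $v=2x$ and $2x^2-3x+\kappa=0$, that is

$$
x_\pm=\frac{3\pm\sqrt{9-8\kappa}}4 . \tag{3.8}
$$

These roots are real exactly when $\kappa\le9/8$. The only other fixed point with $0\le x\le1$ is $(1,0)$, which occurs for $\kappa=1$.

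We now determine which point is reached. The strip $0\le x\le1$, $v\ge0$ is invariant because $\kappa\ge1$. In it, $\partial\dot x/\partial v\ge0$ and $\partial\dot v/\partial x\ge0$. By Kamke's comparison theorem [13], such a flow preserves the componentwise order of solutions, and a solution whose two velocities are initially non-positive is non-increasing.

The initial point (3.3) is $(x,v)=(1,1/t')$. For $t'\le1/2$ it has non-positive velocities and lies above every fixed point of the strip. Letting $t'\to0$, we see that the universal trajectory is non-increasing and lies above every fixed point. It therefore tends to the largest one. This is $(x_+,2x_+)$ for $\kappa<9/8$, and the origin for $\kappa>9/8$.

From here on, $x$ denotes the limiting value, $x_+$ or $0$. In both cases $\rho\to\sqrt x$ and $u\to2x^{3/2}$. The solution of (3.6) stays positive and its coefficients converge, so it tends to the positive root of the limiting right-hand side:

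$$
h_1=r-2\pi_2x^2+\mu_1,\qquad \mu_1=\sqrt{(r-2\pi_2x^2)^2+4\pi_1\pi_2x^3}. \tag{3.9}
$$

The values $h_2,\mu_2$ follow from $1\leftrightarrow2$, $r\to1/r$.

In appendix C we compute all the eigenvalues at this end point, including those of perturbations which break the permutation symmetry. They are all negative. Result 2 then gives our main statement.

**Result 3.** *Fix $M$, $N$, a ratio $r$ with $\kappa\ne9/8$, and any attractive data. For all sufficiently small $\epsilon$, the solution of (2.3)–(2.4) converges to a fixed point which is linearly stable in the space of all $L^2$ couplings.*

*(i) If $\frac{9-\sqrt{17}}8<r<\frac{9+\sqrt{17}}8$, the families lock. For $a$ and $b$ in different families,*

$$
\Delta_{ab}^*=\sqrt{x_+\,y_1y_2}+O(\epsilon^2),\qquad g_{ab}^*=\frac{2\,(x_+\,y_1y_2)^{3/2}}{My_1+Ny_2}+O(\epsilon^3). \tag{3.10}
$$

*(ii) Otherwise they decouple: $\Delta^*_{ab}=g^*_{ab}=0$ for all such pairs.*

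*In both cases, inside family 1 one has $\Delta^*_{ab}=y_1+O(\epsilon^2)$ and $g^*_{ab}=\epsilon^2h_1/M+O(\epsilon^3)$, and likewise for family 2.*

The zeros in (ii) are exact. The fixed point is locally unique, so it is invariant under the sign change of all the energies of one family.

For $r=1$ we have $x_+=1$ and $g^*=2y^2/L$. This is Pujol's fixed point [5], which is thus also reached from asymmetric couplings and independent disorders. In case (ii), each family ends at its own Pujol point, or at the usual random fixed point if it has one member.

As $r$ moves away from 1, the correlation $\sqrt{x_+}$ between the two disorders decreases from $1$ to $\sqrt3/2$. At the edge of the window the locked point annihilates with the saddle $x_-$, and the correlation jumps to zero.

The decoupled point is linearly stable for every $r$. A local analysis around it therefore cannot detect the locking, although inside the window no fixed attractive data reach it as $\epsilon\to0$.

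#### 3.2.2 Case of many values of $q$

The estimate (B.4) shows that the universal trajectory depends continuously on the $\eta_a$. A linearly stable fixed point persists under small changes of parameters. Convergence to a locked fixed point therefore also holds when the $\eta_a$ are all different but close enough to the values of case (i).

There is also an explicit bound which is uniform in the number of models. If $1\le\eta_a\le5/4$ for all $a$, the universal trajectory exists for all $t>0$, is bounded as $t\to\infty$, and satisfies

$$
D_{ab}\ge\sqrt{\tfrac78\,\eta_a\eta_b},\qquad W_{ab}\ge\tfrac85\,\phi_a\phi_b\qquad(a\ne b). \tag{3.11}
$$

Hence no pair of models decouples along it. The proof is in appendix D.

### 3.3 Thermal exponents and central charge

The two-loop renormalisation of the masses [7] becomes $dm/dl=(1+B)m$ in the replica limit. The thermal exponents are therefore $1/\nu=1+\epsilon^2w+O(\epsilon^3)$, where $w$ runs over the eigenvalues of $W$. At the locked point, the two modes which are uniform in each family have

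$$
w_\pm=-\frac{3x}2\pm\sqrt{\tfrac14(k_1-k_2)^2+4\pi_1\pi_2x^3}. \tag{3.12}
$$

They mix the energies of the two families. At the decoupled point the corresponding values are $-r/2$ and $-1/(2r)$. The other modes have $w=-\frac32\eta_i^2-\mu_i$.

All these eigenvalues are negative. For an eigenvector $f$ of (3.12), the fixed point equation gives $2w\,f^TDf=-\sum_{a,b}f_aD_{ab}^3f_b$. Both quadratic forms are positive on such vectors when $x<1$. For $x=1$ one has $w_\pm=-\frac12,-\frac52$. Hence $\nu>1$, in agreement with the bound of [14].

We can also derive the effective central charge. This step uses an additional physical input: Zamolodchikov's formula continued to $n\to0$, as in [15]. At leading order it reads $dc/dl=-\frac34\sum_{i\ne j}(dG_{ij}/dl)^2$. For one model it reproduces the known shift $y^3/4$. In the slow regime, the coefficient of $n$ gives

$$
\dot c_{\rm eff}=-\tfrac32\,\epsilon^5\sum_{a\ne b}\dot W_{ab}\dot D_{ab}=-\frac{3MN}{H}\,\epsilon^5\,\dot u\dot\rho .
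$$

Corrections to the metric which multiply $\dot D\dot D$ vanish at $g=0$, where the quenched free energy does not depend on the off-diagonal $\Delta_{ab}$. They are therefore of higher order.

Put $U=\frac12u^2(1-\rho^2)+u\rho(\rho^2-\kappa)$. Then (3.5) reads $\dot\rho=\partial_uU$, $\dot u=\partial_\rho U$, so that $\dot U=2\dot u\dot\rho$. We integrate along the two monotone trajectories which join the saddle to the stable points. Since $U=-2x_+^3(1-x_+)$ at the locked point,

$$
c_{\rm eff}^{\rm locked}-c_{\rm eff}^{\rm decoupled}=3MN\,x_+^3(1-x_+)\,\frac{(y_1y_2)^3}{My_1+Ny_2}+O(\epsilon^6). \tag{3.13}
$$

For $q_1\ne q_2$ the effective central charge thus exceeds the sum of those of the two families. The excess appears only at fifth order, whereas the thermal exponents differ at second order.

## 4. Conclusions and discussion

Weak disorder acts on attractively coupled Potts models in two stages. On scales $l\sim1/\epsilon$ it stops the growth of the couplings and begins to become correlated between the models. On scales $l\sim1/\epsilon^2$ this correlation competes with the mismatch of the Harris exponents. For two families the models remain coupled when the ratio of the larger exponent to the smaller is below $(9+\sqrt{17})/8\simeq1.64$.

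Results 1–3 are statements about the replica-symmetric perturbative flow. Their use at finite $q-2$ is an extrapolation. It predicts decoupling for $(q_1,q_2)=(4,3)$, where $r=5/2$, in agreement with [7]. It predicts locking for consecutive minimal models $m+1$ and $m$ with $m\ge4$, where $r=8/5,\ 5/4,\dots$. The first of these pairs is close to the threshold, so higher orders may change its fate. Random-cluster models, in which $q$ is continuous, would allow a direct test through the exponents (3.12).

For non-attractive data, and for systems containing Ising models, we have controlled only the one-loop flow. We have not treated the borderline $\kappa=9/8$, which depends on higher loops. The line of fixed points discussed in [12] has $\Delta_{aa}=0$ and $\Delta_{ab}\ne0$ at weak coupling, so it lies outside the cone of covariances considered here.

## Appendix A. The one-loop flow

Primes denote $d/dl$, and $[0,l_*)$ is the maximal interval of existence. Equation (2.6) has the Riccati form $A'=A^2-\Lambda$, with $\Lambda(l)$ diagonal. We use the classical linearisation of such equations.

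### A.1 Reduction to a monotone motion

Define the invertible matrix $V$ by $V'=-AV$, $V(0)=1$. Then $V''=\Lambda V$ and $(V^T\Delta V)'=0$.

Let $C$ and $S$ be the diagonal solutions of $F''=\Lambda F$ with

$$
C(0)=1,\quad C'(0)=-\mathrm{diag}\,A(0),\qquad S(0)=0,\quad S'(0)=1 .
$$

Then $V=C-Sg_0$ and $CS'-C'S=1$. As long as all $S_a>0$, put

$$
\theta_a=C_a/S_a,\qquad p_a=-\theta_a'=S_a^{-2},\qquad X=\mathrm{diag}(\theta)-g_0,\qquad R=X^{-1}.
$$

The matrix $X=S^{-1}V$ is invertible and behaves as $1/l$ for small $l$. It therefore stays positive definite, and $\theta_a>0$. At a first positive zero of $S_a$, the Wronskian would give $C_a=1/S_a'<0$, hence $\theta_a\to-\infty$. This is impossible, so $S_a>0$ on all of $(0,l_*)$.

Fix $l_1\in(0,l_*)$. Since $\theta_a>0$,

$$
\int_{l_1}^{l_*}p_a\,dl\le\theta_a(l_1)<\infty . \tag{A.1}
$$

From $V=SX$ we obtain $A=-S'S^{-1}+S^{-1}RS^{-1}$ and $\Delta=S^{-1}R\Delta_0RS^{-1}$. In components,

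$$
g_{ab}=\sqrt{p_ap_b}\,R_{ab},\qquad \Delta_{ab}=\sqrt{p_ap_b}\,(R\Delta_0R)_{ab},\qquad p_a'=2p_a\,(y_a-\Delta_{aa}-p_aR_{aa}). \tag{A.2}
$$

Let $p=\sum_ap_a$ and $\bar y=\max_a|y_a|$. The last equation gives $p'\le2\bar yp$. With (A.1), this shows that $p$ is bounded on $[l_1,l_*)$. If $l_*=\infty$, it also gives $p(l)\le e^{2\bar y}\int_{l-1}^lp\to0$.

### A.2 Absence of runaway

There is a constant $c>0$ such that, on $[l_1,l_*)$,

$$
(R\Delta_0R)_{aa}\ge c\,(R^2)_{aa}. \tag{A.3}
$$

This is clear if $\Delta_0$ is positive definite.

For attractive data, $X$ is irreducible with non-positive off-diagonal entries, so $R$ has strictly positive entries. As $l\to l_*$, $X$ decreases to a semidefinite matrix $X_*$. By the Perron–Frobenius theorem, either $X_*$ has a strictly positive inverse, or its kernel is spanned by a strictly positive unit vector $\psi$. In the second case $\lambda R\to\psi\psi^T$, where $\lambda$ is the lowest eigenvalue of $X$. In both cases the normalised columns of $R$ remain in a compact set of strictly positive vectors. This proves (A.3).

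Equations (A.2) and (A.3) give $\Delta_{aa}>0$ and

$$
g_{ab}^2\le p_b\,\Delta_{aa}/c . \tag{A.4}
$$

Let $T=\mathrm{tr}\,\Delta$. Using $\Delta_{ab}^2\le\Delta_{aa}\Delta_{bb}$, we can write the diagonal of (2.6) as

$$
\Delta_{aa}'=2\Delta_{aa}\,(y_a-\Delta_{aa}+e_a),\qquad e_a=\frac{(g\Delta)_{aa}}{\Delta_{aa}},\qquad |e_a|\le\sqrt{pT/c}. \tag{A.5}
$$

Hence $T'\le2T\,(\bar y-T/L+\sqrt{pT/c})$. Since $p$ is bounded, so is $T$, and by (A.4) so is $g$. Therefore $l_*=\infty$.

It follows that $p$, $g$ and $e_a$ tend to zero. Equation (A.5) is then a logistic equation with a vanishing perturbation, and (2.7) follows.

### A.3 Correlation of the disorder

Let the data be attractive and all $y_a>0$. Since $p_a(R\Delta_0R)_{aa}\to y_a$ while $p_a\to0$, the matrix $X_*$ is singular. Put $d=\psi^T\Delta_0\psi>0$ and $Y=\sum_ay_a$. Then

$$
\lambda^2R\Delta_0R\to d\,\psi\psi^T,\qquad p_a\psi_a^2\sim y_a\lambda^2/d .
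$$

This gives $\Delta_{ab}\to\sqrt{y_ay_b}$.

The eigenvalue $\lambda$ is simple, so $\lambda'\sim-\sum_ap_a\psi_a^2\sim-Y\lambda^2/d$. Thus $\lambda\sim d/(Yl)$, and (A.2) gives $l\,g_{ab}\to\phi_a\phi_b$.

Consequently $l\,e_a\to1-\phi_a^2$. By (A.5),

$$
(lA_{aa})'=A_{aa}-2\Delta_{aa}\,(lA_{aa}+le_a).
$$

Since $A_{aa}\to0$ and $\Delta_{aa}\to y_a>0$, we get $lA_{aa}\to\phi_a^2-1$. This proves (2.8).

## Appendix B. Matching of the two regimes

The argument is of the Tikhonov–Fenichel type [16]. We give the estimates because the slow flow is singular at $t=0$.

### B.1 The fast variables

Let $W_o$ be the off-diagonal part of $W$. Put $\omega=1+|W|$ and $Z_a=2(WD)_{aa}+D_{aa}^3$. Suppose that $D$ and $\epsilon\omega$ are bounded and that $D_{aa}\ge\eta_a/2$. The full equations give

$$
\dot D_{ab}=(WD+DW)_{ab}+D_{ab}^3+O(\epsilon),\qquad \dot W_{ab}=(W^2)_{ab}+3D_{ab}^2W_{ab}+O(\epsilon\omega^2). \tag{B.1}
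$$

The first equation holds for all $a,b$. The second holds for $a\ne b$ and uses the vanishing of $E^g$ at $g=0$.

The definition (2.5) reads

$$
\epsilon W_{aa}=\eta_a-D_{aa}+\tfrac\epsilon2D_{aa}^2-\epsilon^2(W_oD)_{aa}-\tfrac{\epsilon^3}2(W_o^2)_{aa}. \tag{B.2}
$$

Thus $D_{aa}=\eta_a+O(\epsilon\omega)$. Differentiating (B.2) gives $\epsilon\dot W_{aa}=-Z_a+O(\epsilon\omega)$, and therefore

$$
\dot Z_a=-\frac{2D_{aa}}\epsilon Z_a+O(\omega^2). \tag{B.3}
$$

Finally, $W_{aa}$ differs from the value prescribed by (3.2) by $O(|Z|+\epsilon\omega^2)$.

### B.2 The universal trajectory

Let $\xi$ collect the off-diagonal entries of $D$ and $\hat W=tW$. The slow flow becomes $t\dot\xi=F(\xi,t)$, with $F$ polynomial. The field $F(\xi,0)$ is given by

$$
t\dot D=\hat WD+D\hat W,\qquad t\dot{\hat W}_{ab}=(\hat W+\hat W^2)_{ab},\qquad(\hat WD)_{aa}=0 .
$$

It vanishes at the point $\xi_0$ where $D_{ab}=\sqrt{\eta_a\eta_b}$ and $\hat W=-\Pi$.

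We linearise at $\xi_0$. The matrix $\Pi\,\delta D\,\Pi$ evolves with eigenvalue $-2$. It determines $\delta D$, because a matrix $\phi f^T+f\phi^T$ with zero diagonal vanishes. If $\delta D=0$, the constraint gives $\delta\hat W\phi=0$, and $\delta\hat W$ evolves with eigenvalue $-1$.

We can therefore choose a Euclidean norm, a ball of radius $\varrho$ about $\xi_0$, and a time $t_0>0$ with two properties for $t\le t_0$. First, $\langle f,\partial_\xi F\,f\rangle\le-\frac12|f|^2$ in the ball. Second, $|F(\xi_0,t)|\le\varrho/8$.

A curve $\tilde\xi$ which solves the equation up to an error $\delta\le\varrho/8$ then cannot leave the ball before $t_0$. Its distance to an exact solution $\xi$ in the ball obeys

$$
|\tilde\xi-\xi|(t)\le(t'/t)^{1/2}\,|\tilde\xi-\xi|(t')+2\delta,\qquad t'\le t\le t_0 . \tag{B.4}
$$

By (B.4), the solutions started from $\xi_0$ at time $t'$ converge as $t'\to0$. Their limit is the only solution which stays in the ball on $(0,t_0]$. Comparison with the constant curve $\xi_0$ shows that it equals $\xi_0+O(t)$. This is the universal trajectory.

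### B.3 Approach to the universal trajectory

Fix a large number $\tau$. On $0\le\epsilon l\le\tau$, the couplings divided by $\epsilon$ converge as $\epsilon\to0$ to the solution of (2.6) with exponents $\eta_a$.

Consider the time $t'=\epsilon\tau$. By (2.8) and $\Pi\phi=0$, both $|\xi-\xi_0|$ and $z=tZ$ are as small as we wish at this time, if we first take $\tau$ large and then $\epsilon$ small.

For $t'\le t\le t_0$, we have $\omega=O(1/t)$ as long as $\xi$ is in the ball, $|z|\le1$ and $\eta_a/2\le D_{aa}\le2\eta_a$. Then $\epsilon\omega=O(1/\tau)$, and (B.3) gives

$$
\dot z_a=-\Big(\frac{2D_{aa}}\epsilon-\frac1t\Big)z_a+O(1/t),\qquad\text{hence}\qquad |z(t)|\le|z(t')|+O(1/\tau).
$$

By section B.1, $D_{aa}=\eta_a+O(1/\tau)$, and $\xi$ solves $t\dot\xi=F$ up to an error $O(|z|+1/\tau)$. All the constants are independent of $\tau$ and $\epsilon$. The assumed bounds therefore persist up to $t_0$.

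We now apply (B.4), let $\epsilon\to0$, and then let $\tau\to\infty$. This proves convergence to the universal trajectory on compact subsets of $(0,t_0]$, together with $Z\to0$. On any later compact interval, (B.1), (B.3) and Gronwall's inequality extend the convergence.

### B.4 Capture by the fixed point

Let $\zeta$ collect the off-diagonal entries of $D$ and $W$, and let $\zeta_*$ be a linearly stable fixed point of the slow flow. By (B.2) and the implicit function theorem, $(\zeta,Z)$ are coordinates near $(\zeta_*,0)$ for small $\epsilon$. The full equations take the form

$$
\dot\zeta=f(\zeta,Z,\epsilon),\qquad \epsilon\dot Z_a=-2\eta_aZ_a+\epsilon f_a(\zeta,Z,\epsilon).
$$

Here $f$ and $f_a$ are analytic up to $\epsilon=0$, and $f(\zeta,0,0)$ is the slow field. The implicit function theorem gives a locally unique fixed point at $(\zeta_*,0)+O(\epsilon)$.

Let $(\delta\zeta,\delta Z)$ be the deviation from it, and measure $\delta\zeta$ in a norm adapted to the stable linearisation. On a ball independent of $\epsilon$,

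$$
\frac12\frac d{dt}\left(|\delta\zeta|^2+|\delta Z|^2\right)\le-\gamma|\delta\zeta|^2+K|\delta\zeta||\delta Z|-\Big(\frac{2\min_a\eta_a}\epsilon-K\Big)|\delta Z|^2 ,
$$

with constants $\gamma,K>0$. The right-hand side is negative definite for small $\epsilon$. If the universal trajectory tends to $\zeta_*$, section B.3 shows that the full solution enters this ball. This completes the proof of Result 2.

## Appendix C. Stability of the fixed points

Let $Q_i$ project on the vectors which are supported in family $i$ and have zero sum, and let $Q=Q_1+Q_2$. At the fixed points of section 3.2.1,

$$
DQ=0,\qquad WQ_i=b_iQ_i,\qquad b_i=k_i-h_i=-\tfrac32\eta_i^2-\mu_i .
$$

The linearised slow flow is

$$
\delta\dot D_{ab}=(W\delta D+\delta D\,W+\delta W\,D+D\,\delta W)_{ab}+3D_{ab}^2\,\delta D_{ab},
$$

$$
\delta\dot W_{ab}=(W\delta W+\delta W\,W)_{ab}+3D_{ab}^2\,\delta W_{ab}+6D_{ab}W_{ab}\,\delta D_{ab}\qquad(a\ne b).
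$$

We have $\delta D_{aa}=0$, and the diagonal of the first equation fixes $\delta W_{aa}$.

The matrix $Q_i\,\delta D\,Q_j$ evolves by itself, with eigenvalue

$$
\lambda_{11}=-2\mu_1,\qquad\lambda_{22}=-2\mu_2,\qquad\lambda_{12}=-\mu_1-\mu_2-3(\kappa-x). \tag{C.1}
$$

These numbers are negative. The subspace $\mathcal V_1=\{Q\,\delta D\,Q=0\}$ is thus invariant. It contains the subspace $\mathcal V_2=\{\delta D=0,\ \delta W=Q\,\delta W\,Q\}$, which is also invariant, and on which the eigenvalues are again (C.1).

It remains to study $\mathcal V_1/\mathcal V_2$. In $\mathcal V_1$ the diagonal blocks of $\delta D$ vanish, by the argument of section B.2. Every variation of $W$ inside a family belongs to $\mathcal V_2$. The quotient is therefore described by mixed entries of $\delta D$ and $\delta W$ of the form $\text{const}+f_a+f'_b$. Here $a$ is in family 1, $b$ is in family 2, and $\sum f_a=\sum f'_b=0$.

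**Constant variations.** These obey the linearisation of (3.5). At the origin it has the double eigenvalue $-\kappa$. At $x=x_\pm$, both diagonal entries of the Jacobian equal $-2x^2$, and the product of the off-diagonal entries is $4x^2(1-x)(3-x)$. The eigenvalues are

$$
-2x^2\pm2x\sqrt{(1-x)(3-x)} . \tag{C.2}
$$

Both are negative exactly when $x>3/4$. For $\kappa<9/8$, the point $x_+$ is therefore stable and $x_-$ is a saddle.

**Variations along $f$.** Put $\delta D_{ab}=\alpha f_a$ and $\delta W_{ab}=\beta f_a/H$. The constraint changes the sum of row $a$ of $W$ inside block 1 by $f_a\,\delta k$, with $\delta k=-\pi_2(u\alpha+\rho\beta)$. The mixed entries obey

$$
\dot\alpha=(b_1+k_2+3x)\,\alpha+\rho\,\delta k+\pi_2\beta,\qquad \dot\beta=(b_1+k_2+3x)\,\beta+u\,\delta k+6u\rho\,\alpha .
$$

At the decoupled point both eigenvalues equal $b_1+k_2<0$. At the locked point we use $k_1+k_2+3x=0$ and (3.4), and find

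$$
-r-\mu_1\pm2x\sqrt{\pi_2(1-x)(3-\pi_2x)} . \tag{C.3}
$$

The triangle inequality applied to (3.9) gives $(r+\mu_1)^2\ge4\pi_2^2x^4+4\pi_1\pi_2x^3$. Hence

$$
(r+\mu_1)^2-4x^2\pi_2(1-x)(3-\pi_2x)\ \ge\ 4\pi_2x^2\,(4x-3)>0 ,
$$

and both eigenvalues (C.3) are negative. The variations along $f'$ follow by exchanging the families. This exhausts the spectrum.

## Appendix D. Many different models

Let $1\le\eta_a\le5/4$. In this appendix we put

$$
\pi_a=\phi_a^2,\qquad D_{ab}=\sqrt{\eta_a\eta_b}\,\rho_{ab},\qquad W_{ab}=\phi_a\phi_b\,u_{ab}\quad(a\ne b).
$$

For a given pair, write $P=\eta_a\eta_b$ and $\delta=|\eta_a-\eta_b|$. Equation (3.2) gives $W_{aa}=-\frac12\eta_a^2-\sum_{c\ne a}\pi_cu_{ac}\rho_{ac}$, and (3.1) becomes

$$
\dot\rho_{ab}=\Big[\sum_{c\ne a}\pi_cu_{ac}(\rho_{cb}-\rho_{ac}\rho_{ab})+(a\leftrightarrow b)\Big]-\rho_{ab}\left[P(1-\rho_{ab}^2)+\tfrac12\delta^2\right],
$$

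$$
\dot u_{ab}=\sum_{c\ne a,b}\pi_cu_{ac}u_{cb}-u_{ab}\Big[\sum_{c\ne a}\pi_cu_{ac}\rho_{ac}+(a\leftrightarrow b)\Big]+u_{ab}\left[P(3\rho_{ab}^2-1)-\tfrac12\delta^2\right].
$$

The slow flow keeps $D$ positive semidefinite, because the matrix $(D_{ab}^3)$ is then semidefinite by the Schur product theorem. Hence $\rho_{ab}\le1$.

Let $\rho_0=\sqrt{7/8}$ and $u_0=8/5$. We show that a solution cannot leave the region where all $\rho_{ab}\ge\rho_0$ and all $u_{ab}\ge u_0$.

Suppose first that $\rho_{ab}=\rho_0$. Each factor $\rho_{cb}-\rho_{ac}\rho_0$ is non-negative, so the two sums total at least $2u_0\rho_0(1-\rho_0)\ge u_0\rho_0/8$. Since $P\le\frac54(\frac54-\delta)$ and $\delta\le\frac14$, we have $P+4\delta^2\le25/16$. Therefore

$$
\dot\rho_{ab}\ge\frac{\rho_0}8\,(u_0-P-4\delta^2)>0 .
$$

Suppose next that $u_{ab}=u_0$. Using $\rho_{ac}\le1$ and $P\ge1+\delta$, we get

$$
\dot u_{ab}\ge\sum_{c\ne a,b}\pi_c(u_{ac}-u_0)(u_{cb}-u_0)+u_0\left(\tfrac{13}8P-\tfrac12\delta^2-u_0\right)>0 .
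$$

The region is thus invariant. In it, since $\rho_0\geq1/2$, the largest of the $u_{ab}$ satisfies

$$
\dot u_{ab}\le2P\,u_{ab}-\rho_0(\pi_a+\pi_b)\,u_{ab}^2 ,
$$

so solutions are bounded forward in time. The points (3.3) lie in the region for small $t'$. Hence so does the universal trajectory, which proves (3.11).
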